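\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\newtheorem{examp}[propo]{Example}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\al}{\alpha}

\title[Reflection groupoids of higher rank]
{Reflection groupoids of higher rank\\ and Weyl groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the finite real reflection groupoids of rank at least five up to
rescaling of their roots: although the Cartan entries may be arbitrary real
numbers, every irreducible one comes from a Weyl groupoid. The bound on the
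rank is sharp. The same conclusion holds in ranks three and four if no rank
two residue has more than four positive roots. We also classify the simply
laced simplicial arrangements in all ranks.
\end{abstract}

\maketitle

\section{Introduction}

Finite Weyl groupoids correspond to crystallographic arrangements
\cite{Cu11} and are completely classified \cite{CH15}. They account for many
of the known simplicial arrangements, but not for all of them. This led Cuntz
and Heckenberger \cite{CH11} to allow non-integral Cartan entries. They
showed that the resulting \emph{reflection groupoids} of rank two are
parametrized by a cluster variety of type $A$. Higher rank, which was their
motivation, was left open, including the choice of axioms.

We use the definition suggested by the geometry. A finite real reflection
groupoid is given by a simplicial arrangement and a choice of normal vectors
such that the bases of adjacent chambers differ by a reflection
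(Definition~\ref{def:refl}). No invariant bilinear form and no arithmetic
condition is assumed. The continuous families of rank two might suggest many
new examples in higher rank. From rank five on, there are none.

\begin{theor}[Theorem~\ref{thm:main}]\label{thm:A}
Every irreducible finite real reflection groupoid of rank at least five
becomes a Weyl groupoid after a rescaling of its roots. In particular, its
arrangement is a restriction of a Weyl arrangement.
\end{theor}

The Coxeter groups of types $H_3$ and $H_4$ show that five cannot be lowered.
The proof has two independent parts. The first concerns arbitrary simplicial
arrangements.

\begin{theor}[Theorem~\ref{thm:five}]\label{thm:B}
In an irreducible simplicial arrangement of rank at least five, every
localization of rank two is linearly isomorphic to the Coxeter arrangement of
type $A_1\times A_1$, $A_2$ or $B_2$.
\end{theor}

The second part is valid from rank three on.

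\begin{theor}[Theorem~\ref{thm:four}]\label{thm:C}
Let $\cA$ be an irreducible simplicial arrangement of rank at least three in
which no subspace of codimension two lies in more than four hyperplanes.
Assume that $\cA$ belongs to a finite real reflection groupoid, or that no
subspace of codimension two lies in more than three hyperplanes. Then $\cA$
is crystallographic.
\end{theor}

The closest earlier result is due to Cuntz and M\"ucksch \cite{CM19}, who
proved that irreducible supersolvable simplicial arrangements of rank at
least four are crystallographic. We use their Coxeter graphs throughout. Geis
bounded the size of simplicial line arrangements with small multiplicities
\cite{Ge18}, and of simply laced simplicial arrangements of rank four
\cite{Ge19}, in both cases assuming that the characteristic polynomial has
only real roots. Theorem~\ref{thm:C} removes this assumption from the second
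result. It also proves, for simply laced arrangements, a conjecture of
Gr\"unbaum and Shephard \cite{GS84} which is open in general \cite{JP26}; see
Corollary~\ref{cor:GS}. Reflection groupoids of rank two with special real
entries are studied in \cite{CHJ26}.

We do not classify the reflection groupoids of ranks three and four which
have a rank two residue with five or more positive roots. Nor do we settle
Gr\"unbaum's problem on simplicial line arrangements; see \cite{Gr09} and
the recent example in \cite{Si26}.

Section~\ref{sec:def} contains the definitions and attaches a convex polygon
to each vertex of a simplicial line arrangement. In Section~\ref{sec:five} we
combine these polygons with the Sylvester--Gallai theorem to prove
Theorem~\ref{thm:B}. Section~\ref{sec:three} treats rank three. In
Section~\ref{sec:class} we pass from rank three to arbitrary rank.

\section{Reflection groupoids of arbitrary rank}\label{sec:def}

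Let $V$ be a real vector space of dimension $r$. A finite set $\cA$ of linear
hyperplanes in $V$ is \emph{simplicial} if all its chambers are open
simplicial cones. It is \emph{irreducible} if it is not a product.

A \emph{flat} is a subspace $F\subseteq V^*$ spanned by normals of
hyperplanes of $\cA$. We also write $F$ for the arrangement, of rank
$\dim F$, of all hyperplanes with normal in $F$. For flats $E\subseteq F$ let
$F/E$ be the restriction of $F$ to the common kernel of $E$. A \emph{pencil}
is a flat of rank two, and its \emph{multiplicity} is the number of its
hyperplanes. A pencil of multiplicity four is \emph{harmonic} if it is
linearly isomorphic to the arrangement of type $B_2$.

The \emph{Coxeter graph} of a chamber has the walls as nodes. Two walls are
joined if they span a pencil of multiplicity at least three. Every flat $F$
is spanned by some walls of a chamber, and the subgraph induced on these
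walls is the Coxeter graph of the corresponding chamber of $F$. We need the
following facts \cite[Lemmas 2.17, 3.5, 3.11]{CM19}.
\begin{enumerate}
\item[(S1)] All $F/E$ are simplicial.
\item[(S2)] $F$ is irreducible if and only if the Coxeter graph of one,
equivalently of every, chamber of $F$ is connected.
\item[(S3)] If $F$ is irreducible, then so is $F/E$.
\end{enumerate}
We view an arrangement of rank three as an arrangement of lines in the
projective plane, or of great circles on the sphere. Its pencils are then its
vertices, and we speak of double, triple and quadruple vertices. If it is
irreducible and simplicial, then no two adjacent vertices are double by (S2),
and every line has at least three vertices by (S3). We also use the
Sylvester--Gallai theorem: finitely many lines in the real projective plane
which are not all concurrent have a point lying on exactly two of them.

A \emph{basis} of a chamber $K$ is a choice $\al_1,\dots,\al_r$ of inward
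normals of its walls. Let $K_i$ be the chamber adjacent to $K$ along
$\ker\al_i$. By \cite[Sect.~2.2]{CM19} there are unique real numbers
$c_{ij}\le0$ for $j\neq i$ such that, with $c_{ii}=2$, the vectors
\[ \sigma_i(\al_j)=\al_j-c_{ij}\al_i,\qquad 1\le j\le r, \]
form a basis of $K_i$. Moreover $c_{ij}=0$ if and only if $\al_i,\al_j$ span
a pencil of multiplicity two. A \emph{root system} for $\cA$ is a set
$R\subset V^*$ consisting of one pair $\pm\al_H$ of normals for each
$H\in\cA$. It contains exactly one basis $B^K$ of each chamber $K$.

\begin{defin}\label{def:refl}
The root system $R$ is \emph{reflective} if $\sigma_i(B^K)=B^{K_i}$ for all
$K$ and $i$. The groupoid whose objects are the chambers and whose morphisms
are generated by the $\sigma_i$ is then called a \emph{finite real reflection
groupoid}. Its Cartan matrices are the matrices $(c_{ij})$ of the bases
$B^K$.
\end{defin}

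Half a turn around a pencil carries a basis of the pencil to its negative.
Hence the rank two residues satisfy the axiom
$\operatorname{Prod}(n)=-\tau^n$ of \cite{CH11}. If $R$ is reflective, then
so is $R\cap F$ for every flat $F$.

A root system is \emph{crystallographic} if it lies in the $\ZZ$-span of each
$B^K$. Equivalently, it is reflective with integral Cartan entries, and the
groupoid is a Weyl groupoid \cite{Cu11}. An arrangement is crystallographic
if it has a crystallographic root system.

\begin{examp}
Root systems of finite Coxeter groups are reflective. So is
$\{\pm e_i\pm e_j\mid i<j\}\cup\{\pm\lambda e_i\}$ for every $\lambda>0$. The
latter is crystallographic only for $\lambda\in\{1,2\}$, so the rescaling in
Theorem~\ref{thm:A} is needed.
\end{examp}

Call two hyperplanes \emph{tied} if they lie in a pencil of multiplicity
three, or are non-adjacent members of a pencil of multiplicity four.

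\begin{lemma}\label{lem:pencil}
Let $R$ be reflective, and let $\al_1,\dots,\al_m$ be the positive roots of a
pencil in their natural order.
\begin{enumerate}
\item If $m=3$, then $\al_2=\al_1+\al_3$.
\item If $m=4$, then $\al_2=t\al_1+\al_4$ and $\al_3=\al_1+\frac2t\al_4$ for
some $t>0$. The pencil is harmonic, and these roots are crystallographic if
and only if $t\in\{1,2\}$.
\item If $\{\pm s_H\al_H\}$ with $s_H>0$ is also reflective, then
$s_H=s_{H'}$ whenever $H$ and $H'$ are tied.
\end{enumerate}
\end{lemma}

\begin{proof}
Reflections have determinant $-1$. Hence
$\det(\al_1,\al_2)=\dots=\det(\al_{m-1},\al_m)=\det(\al_1,\al_m)$, and all
claims follow.
\end{proof}

Now let $X$ be an irreducible simplicial arrangement of rank three, and let
$v$ be a vertex of multiplicity $m$ with pencil $L$. Regard $v$ as a vector
and put
\[ S=\{\al\mid \ker\al\in X\setminus L,\ \al(v)=1\},\qquad
   P=\operatorname{conv}S. \]
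These sets lie in an affine plane parallel to $L$, and the hyperplanes of $L$
are $m$ directions in this plane. A \emph{level} is a line in one of these
directions which meets $S$. The polygon $P$ is polar to the star of $v$.
Stars of vertices are used in a similar spirit in \cite{PT24} and
\cite{Cu26}.

\begin{lemma}\label{lem:polygon}
For $H\in L$, the vertices on $H$ other than $v$ correspond to the levels of
direction $H$, in the same order. A level with $k$ points of $S$ gives a
vertex of multiplicity $k+1$. The third walls of the chambers at $v$ are the
vertices of $P$. Every edge of $P$ lies on a level, and of two consecutive
supporting levels of $P$ at least one contains an edge. In particular, $P$
has at least $m$ edges.
\end{lemma}

\begin{proof}
The half circle $v\cos\theta+\xi\sin\theta$, $0<\theta<\pi$, meets $\ker\al$
when $\al(\xi)=-\cot\theta$. So it meets the lines in the order of the values
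$\al(\xi)$, which gives the first two claims. If the half circle starts in a
chamber, then the first line that it meets is the third wall of this chamber.
Hence the normal fan of $P$ coarsens the fan of $L$. Finally, the $2m$
supporting levels are the neighbours of $v$, and two consecutive neighbours
cannot both be double.
\end{proof}

\section{Pencils in rank at least five}\label{sec:five}

In this section no root system is given. Let $L$ be a pencil of multiplicity
$m\ge3$. A flat of rank three containing $L$ is called \emph{attached} if it
is irreducible. Otherwise it consists of $L$ and a single further hyperplane.

\begin{lemma}\label{lem:two}
Let $F\supset L$ be an irreducible flat of rank four. Then $F$ contains at
least two attached flats. If it contains exactly two, then $m\le4$, and $L$
is harmonic if $m=4$.
\end{lemma}

\begin{proof}
The flats of rank three between $L$ and $F$ are the members of the rank two
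arrangement $F/L$. By (S3) there are at least three of them. Two adjacent
ones are spanned by $L$ and the remaining two walls of a chamber of $F$, so
by (S2) one of them is attached. This proves the first claim.

Assume that $X$ and $X'$ are the only attached flats. Then $F$ consists of
$X$, $X'$ and one or two further hyperplanes $U_1,U_2$. Each $U_j$ gives a
member of $F/L$ which is adjacent to both $X$ and $X'$.

Fix $H\in L$ and draw the irreducible simplicial line arrangement $F/H$ with
$L$ as the line at infinity. We may assume that $X$ contributes vertical and
$X'$ horizontal lines, at least two of each. Let $Q$ be the rectangle bounded
by the outermost ones. The line $U_j$ meets the line at infinity in a double
vertex. The four chambers at this vertex are triangles, so $U_j$ passes
through two opposite corners of $Q$. Thus the $U_j$ are diagonals of $Q$.

All vertices in the interior of the lower side of $Q$ are double. Since
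double vertices are not adjacent, there are at most three vertical lines. If
there is no $U_2$, then one of the lower corners is double as well, and there
are only two vertical lines.

Let $P$ be the polygon of $X$ at $L$, and let $k\ge m$ be its number of
vertices. The vertical lines are the levels of direction $H$. So there are at
most three levels in each of the $m$ directions, and $k\le6$.

Suppose that there is no $U_2$. Then there are two levels in each direction,
and $k\le4$. If $k=4$, then $P$ has two edges in each direction, which is
impossible for $m\ge3$. Hence $k=m=3$.

Suppose that $U_2$ exists. The span of the normals of $U_1$ and $U_2$ meets
the affine plane of $P$ in a point $\delta$, which does not depend on $H$. In
$F/H$, the vertical line $\delta=0$ passes through the centre $U_1\cap U_2$
of $Q$. So in each of the $m$ directions the two supporting levels of $P$ are
symmetric about $\delta$. As $P$ is the intersection of the corresponding
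strips, it is centrally symmetric, and $k\in\{4,6\}$. If $k=6$, then $P$ has
two edges in each direction, so $m=3$. If $k=4$, then $m\le4$. For $m=4$, the
two directions not parallel to an edge have only three levels, so they are
the directions of the diagonals of the parallelogram $P$. Hence $L$ is
harmonic.
\end{proof}

\begin{theor}\label{thm:five}
Let $\cA$ be an irreducible simplicial arrangement of rank at least five.
Then every pencil has multiplicity at most four, and every pencil of
multiplicity four is harmonic.
\end{theor}

\begin{proof}
Let $L$ be a pencil of multiplicity at least three. It is spanned by two
walls of a chamber, and these lie in a connected subgraph of the Coxeter
graph with five nodes. So we may assume that $\cA$ has rank five. Then
$\cA/L$ is an irreducible simplicial line arrangement. Its lines are the
flats of rank three containing $L$, and its vertices are the flats of rank
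four containing $L$.

By (S2) there is an attached line $X$. A reducible flat of rank four
containing $X$ consists of $X$ and one more hyperplane, so it is a double
vertex of $\cA/L$. The line $X$ has at least three vertices, and no two
adjacent ones are double. Hence at least two of them are irreducible flats.
By Lemma~\ref{lem:two}, each of these lies on a second attached line. Thus
the attached lines are not all concurrent.

The Sylvester--Gallai theorem, applied to the attached lines only, gives a
vertex $F$ on exactly two of them. The flat $F$ is spanned by two irreducible
flats which share $L$, so it is irreducible. Now apply Lemma~\ref{lem:two}.
\end{proof}

\section{Reflection groupoids of rank three}\label{sec:three}

Throughout this section, $X$ is an irreducible simplicial arrangement of rank
three with a reflective root system $R$, and all vertices of $X$ have
multiplicity at most four. We shall prove that $|X|\le13$. Euler's formula
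gives a quadruple vertex whose polygon has enough right angles, and we show
that such a polygon has room for at most nine points.

\subsection{The polygon at a quadruple vertex}

We regard the lines of $X$ as points of the dual projective plane, and we
write a chamber as the triple of its walls. If $\{\lambda,\mu,\nu\}$ is a
chamber, then the chamber adjacent to it along $\lambda$ is
$\{\lambda,\mu',\nu'\}$. Here $\mu'$ is the other neighbour of $\lambda$
among the points of $X$ on the projective line $\lambda\mu$, and likewise for
$\nu'$. If $\lambda\mu$ carries only two points, then $\mu'=\mu$. We call
this the \emph{flip at} $\lambda$.

Fix a quadruple vertex $v$, and let $S$ and $P$ be as in
Lemma~\ref{lem:polygon}. The four lines through $v$ are the points of $X$ at
infinity. As they are harmonic, we can choose coordinates in which they are
the horizontal direction $h$, the vertical direction $e$, and the directions
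$d,d'$ of slopes $1,-1$. We may rotate these coordinates by multiples of
$45^\circ$, reflect them and scale them. We use three facts repeatedly.
\begin{itemize}
\item A level has at most three points of $S$. If it has three, then they are
equally spaced, by Lemma~\ref{lem:pencil}(2).
\item If $\{\rho,\mu,\nu\}$ is a chamber with $\rho$ at infinity and
$\mu,\nu\in S$, then the levels of direction $\rho$ through $\mu$ and $\nu$
are consecutive. The flip at $\rho$ replaces $\mu$ and $\nu$ by the opposite
ends of these levels.
\item Every angle of $P$ is $90^\circ$ (\emph{right}) or $135^\circ$
(\emph{obtuse}). The right angles correspond to the double neighbours of $v$.
\end{itemize}
An edge of $P$ is \emph{short} if it has two points of $S$ and \emph{long} if
it has three. Its \emph{step} is the distance between consecutive points.

\begin{lemma}\label{lem:corner}
Let $b=(0,0)$ be a right angle of $P$ whose edges lie on $y=|x|$.
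\begin{enumerate}
\item The two edges have the same step. After scaling, the points next to $b$
on them are $s=(1,1)$ and $s'=(-1,1)$, and these are the ends of the second
horizontal level.
\end{enumerate}
Call $b$ \emph{full} if $(0,1)\in S$. Put $\kappa=1$ if $b$ is full and
$\kappa=2$ otherwise, and let $\mu=(1-\kappa,1)$. Assume that the edge
through $s$ is short.
\begin{enumerate}
\setcounter{enumi}{1}
\item $\{s,\mu,d\}$ is a chamber. So no point of $S$ has $0<y-x<\kappa$.
\end{enumerate}
Assume also that the angle at $s$ is obtuse, and let $\sigma=(1,1+\eta)$ be
the point next to $s$ on the vertical edge.
\begin{enumerate}
\setcounter{enumi}{2}
\item The ends of the level $y-x=\kappa$ are $\mu$ and
$g=(\kappa/\eta,\ \kappa+\kappa/\eta)$. In particular $\eta\ge\kappa$.
\item If $\eta=\kappa$ and the vertical edge is short, then no point of $S$
has $0<x<1$.
\item If $\kappa=2$ and $\nu$ is the point next to $s'$ on the level $y-x=2$,
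then $\{s',h,\nu\}$ is a chamber.
\end{enumerate}
\end{lemma}

\begin{proof}
The flips at $b$ of the chambers $\{b,h,d\}$ and $\{b,h,d'\}$ are $\{b,h,s\}$
and $\{b,h,s'\}$. These are the four chambers at the double vertex $bh$, so
the last two differ by the flip at $h$. This gives (1). The flip of
$\{b,h,s\}$ at $s$ gives (2).

For (3), go around the triple vertex $bs$. In one direction we pass
$\{b,h,d\}$, $\{b,h,s\}$, $\{s,\mu,d\}$, $\{b,d,g\}$, where $g$ is the end
opposite to $\mu$ of its level. In the other direction we pass $\{b,h,d\}$,
$\{s,d,e\}$, $\{s,b,\sigma\}$, $\{b,d,g'\}$, where $g'$ is the point next to
$b$ on the segment $[b,\sigma]$. There are six chambers at this vertex, so
$g=g'$. Hence $g$ is the intersection of the level with the segment.

In (4) we have $g=\sigma$, so the line $b\sigma$ carries only two points. The
flip of $\{s,b,\sigma\}$ at $\sigma$ is then $\{\sigma,b,e\}$. For (5), flip
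$\{s,s',d\}$ at $s'$.
\end{proof}

\begin{lemma}\label{lem:root}
In Lemma~\ref{lem:corner}, assume that both edges at $b$ are short, that $b$
is not full, and that the angle at $s$ is obtuse. Then $\eta=2$, the point
$(0,2)$ belongs to $S$, and no other point of $S$ has $1<y<3$.
\end{lemma}

\begin{proof}
Suppose that a level of direction $\rho$ has exactly two points $\pi,\pi'$.
By Lemma~\ref{lem:pencil}(1), the roots at these points are $\pm c\pi$ and
$\pm c\pi'$ with the same $c>0$, and $c(\pi-\pi')$ is a root for $\rho$. This
applies to $\{b,s\}$ and $\{b,s'\}$. If it applied to $\{s',g\}$ as well, we
would get $g-s'=s-b$, that is, $g=(0,2)$. This contradicts
Lemma~\ref{lem:corner}(3). Hence the midpoint $\nu$ of $s'$ and $g$ lies in
$S$.

By Lemma~\ref{lem:corner}(2) and its mirror image, all points of $S$ other
than $b,s,s'$ satisfy $y\ge2+|x|$. At $\nu$ we have $x+y=1+2/\eta$, so
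$\eta\le2$. Thus $\eta=2$, $g=\sigma$ and $\nu=(0,2)$, and $\nu$ is the only
point on its horizontal level. By Lemma~\ref{lem:corner}(5), $\{s',h,\nu\}$
is a chamber, and its flip at $\nu$ is $\{\nu,h,\sigma\}$. So the horizontal
levels $y=1,2,3$ are consecutive.
\end{proof}

\begin{lemma}\label{lem:base}
Let $P$ lie above the short edge $[(0,0),(1,0)]$ and have right angles at
both of its ends. Let $c=(\frac12,\frac12)$.
\begin{enumerate}
\item No point of $S$ other than $c$ has $0<y<1$.
\item If $c\notin S$ and the edge on $x=0$ is long, then no point of $S$ has
$0<x<\frac13$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:corner}(1), $S$ contains $(0,1)$ and $(1,1)$. If
$c\notin S$, then $\{(1,0),(0,1),h\}$ is a chamber by
Lemma~\ref{lem:corner}(2), and (1) follows. If $c\in S$, then $\{(1,0),c,h\}$
and $\{(0,0),c,h\}$ are chambers, and they differ by the flip at $h$. So $c$
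is alone on its horizontal level, and the flip of the first chamber at $c$ is
$\{c,h,(0,1)\}$. This proves (1).

For (2), flip $\{(1,0),(0,1),h\}$ at $(0,1)$. We obtain $\{(0,1),d',\nu\}$
with $\nu=(\frac12,1)$ or $\nu=(1,1)$. So the third level of direction $d'$
is $x+y=\frac32$ or $x+y=2$.

Next, the flip of the chamber $\{(0,0),d',(0,1)\}$ at $(0,1)$ is
$T=\{(0,1),(1,0),(0,2)\}$. Let $\tau$ and $\tau'$ be the points of $S$ next
to $(0,2)$ and to $(1,0)$, respectively, on the segment joining these two
points. The flip of $T$ at $(1,0)$ is $\{(1,0),d',\tau'\}$. Hence $\tau'$
lies on the third level, and $\tau'=(\frac12,1)$ or $\tau'=(0,2)$. Therefore
$\tau$ is $(1,0)$, $(\frac12,1)$, or the fourth harmonic point
$(\frac13,\frac43)$. The flip of $T$ at $(0,2)$ is $\{(0,2),e,\tau\}$, which
proves (2).
\end{proof}

\subsection{The number of roots}

Give each right angle $b$ of $P$ a \emph{weight} $w(b)$ as follows.
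\begin{center}
\begin{tabular}{l|ccc}
short edges at $b$ & $2$ & $1$ & $0$\\ \hline
$b$ not full & $8$ & $4$ & $2$\\
$b$ full & $4$ & $3$ & $2$
\end{tabular}
\end{center}

\begin{lemma}\label{lem:charge}
Either $|X|\le7$, or there is a quadruple vertex whose polygon satisfies
$\sum_b w(b)>8$.
\end{lemma}

\begin{proof}
If the four neighbours of some double vertex are all triple, then $|X|\le7$
by \cite[Lemma~3]{Ge18}. So assume that every double vertex has a quadruple
neighbour. Give a chamber with multiplicities $(m_1,m_2,m_3)$ the charge
$12(\frac1{m_1}+\frac1{m_2}+\frac1{m_3}-1)$. By Euler's formula the total
charge on the sphere is $48$. The charges are
\begin{center}
\begin{tabular}{ccccccc}
$233$ & $234$ & $244$ & $333$ & $334$ & $344$ & $444$\\ \hline
$2$ & $1$ & $0$ & $0$ & $-1$ & $-2$ & $-3$
\end{tabular}
\end{center}
A chamber with a quadruple vertex divides its charge equally among its
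quadruple vertices. A chamber of type $233$ divides its charge equally among
the quadruple neighbours of its double vertex.

Let $v$ be a quadruple vertex whose polygon has $k$ right angles. Each of the
$8-2k$ chambers at $v$ without a double vertex gives $-1$ to $v$. Let $p$ be
the double vertex of a right angle $b$. The neighbours of $p$ are $v$, the
two edges at $b$, and the level through $s$ and $s'$. The two chambers
containing $v$ and $p$ give $1$ for each short edge at $b$. Chambers of type
$233$ at $p$ exist only if $b$ is not full. In that case they give $4$, $1$
or $0$ to $v$, according as two, one or none of the edges are short.
Altogether $v$ receives $\sum_b w(b)-8$, and this is positive for some $v$.
\end{proof}

\begin{propo}\label{prop:13}
We have $|X|\le13$.
\end{propo}

\begin{proof}
By Lemma~\ref{lem:charge} it suffices to show that $\sum_b w(b)>8$ implies
$|S|\le9$. The polygon $P$ has two, three or four right angles.

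\smallskip
\emph{Four right angles.} Then $P$ is a rectangle whose edges all have the
same step, say $1$. It is not the $2\times2$ square, which has total weight
$8$. So it has two opposite short edges, at distance $1$ or $2$. By
Lemma~\ref{lem:base}(1), $|S|\le2+1+3+1+2=9$.

\smallskip
\emph{Three consecutive right angles.} Then $P$ is a rectangle with one
corner cut off, and its four axis-parallel edges have the same step, say $1$.
The two edges next to the cut are shorter than the edges opposite to them. So
we may take the vertices to be
\[ (0,0),\ (2,0),\ (2,1),\ (1,2),\ (0,2). \]
The angle at $(0,0)$ has weight $2$. By symmetry we may therefore assume that
$(2,0)$ is not full. Apply Lemma~\ref{lem:corner} at $(2,0)$. We have
$\eta=2$ if the diagonal edge is short and $\eta=1$ if it is long. By (3) it
is short, and by (4) no point of $S$ has $2<x+y<3$. If $(0,2)$ were full,
then (3) at this angle would give the point $g=(1,\frac32)$, a contradiction.
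So neither angle is full. By (1), (3) and (5) at both angles, $x-y$ takes
only the values $0,\pm1,\pm2$ on $S$. Hence $|S|\le1+2+3+2+1=9$.

\smallskip
\emph{Three right angles, not consecutive.} Then $P$ has a horizontal base,
two vertical walls, and two roof edges which meet at a right angle, the apex.
The base and the walls have the same step, say $1$. Let $B,W_1,W_2\in\{1,2\}$
be their lengths, and let $r_1,r_2$ be the horizontal extents of the roof
edges. Then $r_1+r_2=B$ and $|r_1-r_2|=|W_1-W_2|$. Since the roof edges have
the same step, $r_1/r_2\in\{\frac12,1,2\}$. If $W_1\neq W_2$, this forces
$B=3$. Hence $W_1=W_2=:W$, and the roof edges are both short or both long.

Let $(B,W)=(2,2)$. The base angles have weight $2$, so the apex has weight
$8$. But $\eta=1$ at the apex, which contradicts Lemma~\ref{lem:corner}(3).

Let $(B,W)=(2,1)$. If the roof edges are long, then $\eta=1$ at both base
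angles. So these are full, and the total weight is only $3+3+2$. Thus the
roof edges are short, and $\eta=\kappa=1$ at the apex. By
Lemma~\ref{lem:corner}(4) there are just three vertical levels, so $|S|\le7$.

Let $(B,W)=(1,1)$. Long roof edges would give $\eta=\frac12$ at the base
angles, so the roof edges are short. By Lemma~\ref{lem:base}(1), and
Lemma~\ref{lem:corner}(1) at the apex, $|S|\le2+1+3+1=7$.

Let $(B,W)=(1,2)$, with base $[(0,0),(1,0)]$ and apex $(\frac12,\frac52)$. We
claim that the apex has weight $8$. Suppose first that
$c=(\frac12,\frac12)\in S$. Then the base angles have weight $3$, so the roof
edges are short. The apex is not full, because $c$, $(\frac12,2)$ and
$(\frac12,\frac52)$ are not equally spaced. Now suppose that $c\notin S$. By
Lemma~\ref{lem:base}(2) no point of $S$ has $x=\frac14$. Hence the roof edges
are short. The apex is again not full, because otherwise
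Lemma~\ref{lem:corner}(3) would give the point $(\frac14,\frac74)$. This
proves the claim. By Lemma~\ref{lem:root} at the apex and
Lemma~\ref{lem:base}(1), every point of $S$ lies on a wall or on the level
$x=\frac12$. So $|S|\le9$.

\smallskip
\emph{Two right angles.} One of them, say $b$, has weight $8$. We use the
coordinates of Lemma~\ref{lem:corner}. By symmetry we may assume that the
angle at $s$ is obtuse. By Lemma~\ref{lem:root}, $S$ contains $(0,2)$, and
the vertical edge at $s$ contains $(1,3)$. If the angle at $s'$ were right,
then $(1,3)$ would lie on the supporting level $y-x=2$, and $P$ would have an
angle of $45^\circ$ there. So the angle at $s'$ is obtuse too, and $P$ has
vertical edges of step $2$ on $x=\pm1$.

A right angle at the top of a vertical edge would be followed by a horizontal
edge of step $2$, which would end in a third right angle. So the second right
angle is the apex of a roof. The vertical edges have length $2$ or $4$, and
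their lengths differ by less than the width $2$ of the roof. Hence they have
the same length $W$, and the apex is $(0,2+W)$. It lies on one level with
$(0,0)$ and $(0,2)$, so $W=2$. By Lemma~\ref{lem:corner}(4) there are just
three vertical levels, and $|S|\le7$.
\end{proof}

\subsection{The root systems}

In the following we list roots up to sign. Put
\[ E=\{e_i\pm e_j\mid 1\le i<j\le3\},\quad G=\{e_1,e_2,e_3\},\quad
   D=\{e_1\pm e_2\pm e_3\}. \]

\begin{propo}\label{prop:nine}
Up to a linear isomorphism, $R$ is crystallographic, or $R=E\cup\lambda G$,
or $R=E\cup G\cup\lambda D$ for some $\lambda>0$.
\end{propo}

\begin{proof}
The simplicial arrangements with at most $27$ lines are classified in
\cite{Cu12}. Up to $13$ lines they are the ones in the catalogue \cite{Gr09}.
Exactly nine of the irreducible ones with at most $13$ lines have
multiplicities at most four. They have $6,7,8,9,10,10,11,12,13$ lines and are
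realized by the crystallographic root systems
\begin{gather*}
E,\qquad E\cup\{2e_1\},\qquad E\cup\{2e_1,2e_2\},\qquad
E\cup G\cup D'\quad(D'\subseteq D),\\
\{e_1,e_2,e_1\pm e_2\}\cup\{e_3+ae_1+be_2\mid a\in\{0,1\},\ b\in\{0,\pm1\}\}.
\end{gather*}
Each of these contains an arrangement of type $A_3$, from which the remaining
lines arise successively by joining two vertices. For $D'\subseteq D$ one
first constructs $G$. In the last case one starts from $e_1$, $e_2$,
$e_1-e_2$, $e_3$, $e_3+e_1$, $e_3+e_2$, and then adds $e_3+e_1+e_2$,
$e_1+e_2$, $e_3-e_2$, $e_3+e_1-e_2$. So the incidences determine $X$ up to a
linear isomorphism. By Proposition~\ref{prop:13}, $R$ is thus a rescaling of
one of the listed systems.

By Lemma~\ref{lem:pencil}(3), the scaling factors are constant on the classes
generated by the relation of being tied. Each of the sets $E$ and $G$ lies in
one class. For $i=1,2$, the root $2e_i$ in the second and third systems lies
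in a triple pencil with $e_3\pm e_i$. If $1\le|D'|\le3$, then each member of
$D'$ lies in a triple pencil with one member of $E$ and one of $G$. The last
system is a single class as well: each root other than $e_2$ is joined to
$e_1$ by a chain of triple pencils, and $e_2$ is tied to $e_1$. There remain
$D'=\emptyset$, with the classes $E$ and $G$, and $D'=D$, with the classes
$E\cup G$ and $D$.
\end{proof}

\begin{remar}\label{rem:float}
In the two exceptional families, call a pencil \emph{floating} if it has
multiplicity four and meets both classes. Then $R$ is crystallographic for
$\lambda\in\{1,2\}$ in the first family and for $\lambda\in\{1,\frac12\}$ in
the second. These two values induce, up to scalars, the two crystallographic
root systems on each floating pencil. For any other $\lambda$, no floating
pencil is crystallographic, while all remaining pencils are.

The Coxeter graph of every chamber is a path with exactly one floating edge.
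This is clear for $E\cup G$, which has type $B_3$. The hyperplanes of $D$ cut
each chamber of $B_3$ into two halves. For example, the chamber with basis
$\al_1=e_1-e_2$, $\al_2=e_2-e_3$, $\al_3=e_3$ is cut by $\al_1-\al_3$. Each
half has the floating vertex $\langle\al_1,\al_3\rangle$ and the double
vertex $\langle\al_2,\al_1-\al_3\rangle$, and its third vertex is not
floating.
\end{remar}

\section{Classification in higher rank}\label{sec:class}

Let $\cA$ be an irreducible simplicial arrangement of rank $r\ge3$. Suppose
that for each pencil $L$ of multiplicity at least three we are given a
non-empty set $\cN_L$ of crystallographic root systems of $L$, closed under
scalar multiples. Call a basis of a chamber, of $\cA$ or of a flat,
\emph{admissible} if any two of its members which span such a pencil $L$ lie
in a common member of $\cN_L$.

\begin{propo}\label{prop:glue}
Assume the following for every irreducible flat $X$ of rank three.
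\begin{enumerate}
\item Some chamber of $X$ has an admissible basis.
\item Every admissible basis of a chamber of $X$ lies in a crystallographic
root system $R_X$ of $X$ such that $R_X\cap L\in\cN_L$ for all pencils
$L\subset X$ of multiplicity at least three.
\end{enumerate}
Then $\cA$ is crystallographic.
\end{propo}

\begin{proof}
Let $B=\{\beta_1,\dots,\beta_r\}$ be an admissible basis. Its Cartan entries
are integers, so $\sigma_i(B)$ spans the same lattice as $B$. We claim that
$\sigma_i(B)$ is admissible. For pairs containing $-\beta_i$ this is clear.
Consider a pair $\sigma_i(\beta_j),\sigma_i(\beta_k)$ with $j,k\ne i$ which
spans a pencil of multiplicity at least three. Let $X$ be the flat spanned by
$\beta_i,\beta_j,\beta_k$. If $X$ is irreducible, then the pair lies in the
root system $R_X$ given by (2). If $X$ is reducible, then $c_{ij}=c_{ik}=0$,
and the pair is $\beta_j,\beta_k$. This proves the claim. Hence, if one
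chamber has an admissible basis, then all chambers have admissible bases
spanning one lattice. The same holds in every flat.

We now show by induction on the rank that every irreducible flat $F$ has an
admissible basis. This is clear in rank at most two, and it is (1) in rank
three. Let $F$ have rank $k\ge4$, and choose a flat $F_0\subset F$ of rank
$k-3$. The line arrangement $F/F_0$ has a double vertex. This is a flat $F_1$
of rank $k-1$ such that $F_1/F_0$ is reducible. By (S3), $F_1$ is reducible.

Take a chamber of $F$ such that $k-1$ of its walls span $F_1$, and let $H$ be
its remaining wall. The walls other than $H$ split into non-empty sets
$J_1,J_2$ with no edge between them. Each $J_i\cup\{H\}$ is connected, so it
spans an irreducible flat of smaller rank. By induction and the first
paragraph, these walls have an admissible choice of inward normals. Scale the
two choices so that they agree on $H$. Their union is an admissible basis for
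$F$.

It follows that there is a lattice $\Lambda\subset V^*$ such that every
chamber of $\cA$ has a basis which is a $\ZZ$-basis of $\Lambda$. The
primitive vectors of $\Lambda$ normal to the hyperplanes of $\cA$ form a
crystallographic root system.
\end{proof}

\begin{theor}\label{thm:four}
Let $\cA$ be an irreducible simplicial arrangement of rank at least three
whose pencils have multiplicity at most four. If $\cA$ has a reflective root
system, or if no pencil has multiplicity four, then $\cA$ is
crystallographic.
\end{theor}

\begin{proof}
Let $R$ be reflective. If $R\cap L$ is crystallographic, let $\cN_L$ consist
of its scalar multiples. Otherwise $L$ is a harmonic pencil by
Lemma~\ref{lem:pencil}, and we let $\cN_L$ consist of all crystallographic
root systems of $L$. We verify the hypotheses of Proposition~\ref{prop:glue}
for an irreducible flat $X$ of rank three.

Suppose that $R\cap X$ is crystallographic. Since the Coxeter graphs of $X$
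are connected, the admissible bases are exactly the positive multiples of the
bases in $R\cap X$. So (1) and (2) hold.

Otherwise $R\cap X$ belongs to one of the two families in
Proposition~\ref{prop:nine}. By Remark~\ref{rem:float}, each chamber of $X$
has exactly two admissible bases up to a scalar, one for each choice on the
floating edge. They lie in the two crystallographic members of the family,
and these agree with $R$ up to a scalar on every pencil of multiplicity at
least three which is not floating. So (1) and (2) hold again.

Finally, assume that no pencil has multiplicity four, and let $\cN_L$ be the
set of all crystallographic root systems of $L$. They are multiples of each
other. An irreducible flat $X$ of rank three has a double vertex, and all
neighbours of this vertex are triple. By \cite[Lemma~3]{Ge18}, $X$ has six or
seven lines and is given by $E$ or $E\cup\{2e_1\}$. Both systems are
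crystallographic, and (1) and (2) follow as in the first case.
\end{proof}

For $0\le k\le r$ let $\cA_r^k$ be the arrangement with normals
$e_i\pm e_j$ $(1\le i<j\le r)$ and $e_1,\dots,e_k$. By \cite{CH15}, an
irreducible crystallographic arrangement of rank $r\ge3$ has type $A_r$, or
is one of the $\cA_r^k$, or belongs to an explicit finite list of sporadic
arrangements of rank at most eight. For $r\ge4$ all of these are restrictions
of Weyl arrangements, see \cite[Sect.~2.2]{CM19}. We obtain the main result.

\begin{theor}\label{thm:main}
Let $R$ be a reflective root system for an irreducible simplicial arrangement
$\cA$ of rank $r\ge5$. Then a rescaling of the roots turns $R$ into a
crystallographic root system. Hence $\cA$ has type $A_r$, or is one of the
$\cA_r^k$, or is one of the sporadic arrangements of \cite{CH15}. The last
case occurs only for $r\le8$.
\end{theor}

\begin{proof}
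By Theorem~\ref{thm:five} all pencils have multiplicity at most four, so
$\cA$ is crystallographic by Theorem~\ref{thm:four}. Any two root systems for
$\cA$ differ by a rescaling of the roots.
\end{proof}

An arrangement is \emph{simply laced} if all its pencils have multiplicity at
most three. By Theorem~\ref{thm:four}, the irreducible simply laced
simplicial arrangements of rank at least three are exactly the simply laced
members of the list in \cite{CH15}. Let $h_i$ denote the number of pencils of
multiplicity $i$. Gr\"unbaum and Shephard conjectured that
$h_2>\sum_{i\ge3}h_i$ for irreducible simplicial arrangements of rank four.

\begin{corol}\label{cor:GS}
An irreducible simply laced simplicial arrangement of rank four has at most
$15$ hyperplanes and satisfies $h_2>h_3$.
\end{corol}

\begin{proof}
It is crystallographic by Theorem~\ref{thm:four}. Geis checked in
\cite[Sect.~4]{Ge19} that the irreducible crystallographic arrangements of
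rank four satisfy the conjectured inequality and that their characteristic
polynomials have only real roots. For simply laced arrangements, these two
properties imply the bound $15$ by \cite[Thm.~2]{Ge19}.
\end{proof}

\begin{remar}
In rank at least five, harmonicity comes for free from
Theorem~\ref{thm:five}. The reflective root system is then needed at two
places only: in Lemma~\ref{lem:root}, and for the choice of the sets $\cN_L$
in the proof of Theorem~\ref{thm:four}. We have not been able to remove it
from these two steps in rank five. Doing so would classify all simplicial
arrangements of that rank.
\end{remar}

\begin{thebibliography}{99}

\bibitem{Cu11}
M.~Cuntz, \emph{Crystallographic arrangements: Weyl groupoids and simplicial
arrangements}, Bull. London Math. Soc. \textbf{43} (2011), 734--744.

\bibitem{Cu12}
M.~Cuntz, \emph{Simplicial arrangements with up to 27 lines}, Discrete
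Comput. Geom. \textbf{48} (2012), 682--701.

\bibitem{Cu26}
M.~Cuntz, \emph{Simplicial arrangements with special vertex},
arXiv:2607.17785.

\bibitem{CH11}
M.~Cuntz and I.~Heckenberger, \emph{Reflection groupoids of rank two and
cluster algebras of type $A$}, J. Combin. Theory Ser. A \textbf{118} (2011),
1350--1363.

\bibitem{CH15}
M.~Cuntz and I.~Heckenberger, \emph{Finite Weyl groupoids}, J. Reine Angew.
Math. \textbf{702} (2015), 77--108.

\bibitem{CHJ26}
M.~Cuntz, T.~Holm, and P.~J{\o}rgensen, \emph{Finite and infinite frieze
patterns from $p$-angulations and a generalization of Weyl groupoids},
arXiv:2603.18975.

\bibitem{CM19}
M.~Cuntz and P.~M\"ucksch, \emph{Supersolvable simplicial arrangements}, Adv.
in Appl. Math. \textbf{107} (2019), 32--73.

\bibitem{Ge18}
D.~Geis, \emph{Combinatorics of free and simplicial line arrangements},
arXiv:1809.09362.

\bibitem{Ge19}
D.~Geis, \emph{On simplicial arrangements in $\mathbb{P}^3(\RR)$ with
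splitting polynomial}, arXiv:1902.11185.

\bibitem{Gr09}
B.~Gr\"unbaum, \emph{A catalogue of simplicial arrangements in the real
projective plane}, Ars Math. Contemp. \textbf{2} (2009), 1--25.

\bibitem{GS84}
B.~Gr\"unbaum and G.~C. Shephard, \emph{Simplicial arrangements in projective
3-space}, Mitt. Math. Sem. Giessen \textbf{166} (1984), 49--101.

\bibitem{JP26}
M.~Janasz and P.~Pokora, \emph{Simplicial arrangements in real projective
three-space revisited}, arXiv:2608.28254.

\bibitem{PT24}
D.~Panov and G.~Tahar, \emph{Simplicial arrangements with few double points},
arXiv:2409.01892.

\bibitem{Si26}
T.~S.~R. Silva, \emph{A sporadic simplicial arrangement of $51$ lines},
arXiv:2610.28874.

\end{thebibliography}

\end{document}
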